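\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mv}{\mathcal{V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\rad}{rad}

\begin{document}

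\title[A short proof of the projective Green's formula]{A short proof of the projective Green's formula and of Caldero-Keller's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 Mathematics Subject Classification: 16G20, 16G70, 13F60.\\
Key words and phrases: Green's formula, cluster algebra, $\bbc^*$-action.}

\maketitle

\begin{abstract}
Xiao and Xu proved a projective version of Green's formula for complex
representations of a quiver, and deduced from it Caldero-Keller's
multiplication formula for all acyclic quivers. We give a short proof of
both theorems. The first is obtained by conjugating a block matrix and
computing one Euler integral over a projective bundle in two ways. The
second then follows from the Auslander-Reiten formula.
\end{abstract}

\section{Introduction}

\subsection{}
Green's formula \cite{Green} counts the submodules of the extensions of $M$
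by $N$ in terms of the submodules of $M$ and of $N$. Over $\bbc$, with Euler
characteristics in place of cardinalities, only the split extension
contributes \cite{DXX}. Xiao and Xu \cite{XX} recovered the other terms by
dividing out a $\bbc^*$-action. The resulting projective Green's formula is
their main theorem. Combining it with Hubery's method \cite{Hubery}, they
extended the multiplication formula of Caldero and Keller \cite{CK} to all
acyclic quivers.

The proof in \cite{XX} compares a space of ``crosses'' with a space of
``squares'' of exact sequences. It passes through several orbit spaces and
keeps track of the stabilizers at each step. We know of no other proof.
Green's formula over finite fields has been reproved by means of Hall algebras
of complexes \cite{LP}, derived Hall algebras \cite{Zhang} and sheaves
\cite{FLX}. The multiplication formula has been reproved by Xu \cite{Xu},
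using a higher order associativity and a geometric description of the
Auslander-Reiten translation. It has been generalized to $2$-Calabi-Yau
categories with constructible cones \cite{Palu,KPQ}, and it has quantum,
motivic and sheaf-theoretic forms \cite{CDZ,XXY,SXX}.

Our proof rests on the following observation. If $f$ is a constructible
function on a vector space $V$ which is invariant under scaling, then
$$J_V(f)=\int_{\bbp V}\bigl(f-f(0)\bigr)$$
is unchanged when $f$ is pulled back along a linear surjection. Extension
classes may therefore be replaced by the matrices which represent them, and
there is no need to divide by automorphism groups. The pairs consisting of
such a matrix and a submodule of its middle term form a vector bundle $W$
over $\Gr(M)\times\Gr(N)$. The two sides of the projective Green's formula
come from the two projections of $\bbp W$. The same identity, applied to a
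monomial weight, gives the multiplication formula after one more interchange
of integrals. Stabilizers, higher order associativity and triangulated
categories are not needed. Rosenlicht's quotients occur only when the results
are translated into the notation of \cite{XX}.

Several ingredients are due to others. The $\bbc^*$-action and the plan of
counting in two ways come from \cite{XX}. The linear algebra of Proposition
\ref{block} is a form of the vector bundle in Lusztig's restriction formula
\cite[Lemma 4.4]{Lusztig}, which is also used in \cite{FLX}; see \cite{CC}
for the case of one fixed extension. Section \ref{application} follows the
duality argument of \cite{CK,Hubery,Xu}. The two submodules which we attach
to a map $N\to\tau M$ appear in \cite{CEFR} when $\dim\Ext^1(M,N)=1$, and the
incidence variety used with them appears in \cite{SXX}. Our contribution is
the use of $J_V$ on $W$, which reduces the projective formula to this linear
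algebra, and the short route to both theorems that results.

\subsection{}
Section \ref{basic} fixes notation and proves the invariance of $J_V$.
Section \ref{greenfinite} contains the matrix computation, which is valid over
any field and also yields Green's original formula for quivers. The main
result, Theorem \ref{projgreen}, is proved in Section \ref{complex}. In
Section \ref{application} we deduce Caldero-Keller's formula and check it on
the Kronecker quiver. No result of \cite{XX} is used. Theorem numbers in
\cite{XX} refer to its arXiv version.

\section{Preliminaries}\label{basic}

\subsection{}
Let $Q=(Q_0,Q_1,s,t)$ be a finite quiver and $k$ a field. Oriented cycles are
allowed until Section \ref{application}. A module is a finite-dimensional
representation of $Q$ over $k$. We write $\hom$ and $\ext$ for the dimensions
of $\Hom$ and $\Ext^1$. For modules $M,N$ put
$$C(M,N)=\bigoplus_{i\in Q_0}\Hom_k(M_i,N_i),\qquad
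D(M,N)=\bigoplus_{a\in Q_1}\Hom_k(M_{s(a)},N_{t(a)}).$$
For $d\in D(M,N)$, let $L(d)$ be the extension of $M$ by $N$ with underlying
graded space $N\oplus M$ and with
$$L(d)_a=\begin{pmatrix}N_a&d_a\\0&M_a\end{pmatrix}.$$
Let $\pi(d)$ be its class. There is a standard exact sequence of vector
spaces \cite{Ringel}
$$0\to\Hom(M,N)\to C(M,N)\xrightarrow{\ \partial\ }D(M,N)
\xrightarrow{\ \pi\ }\Ext^1(M,N)\to0,$$
where $(\partial h)_a=N_ah_{s(a)}-h_{t(a)}M_a$. Hence the Euler form
$$\lr{M,N}=\hom(M,N)-\ext(M,N)=\dim C(M,N)-\dim D(M,N)$$
is bilinear in the dimension vectors.

The middle term of $\ve\in\Ext^1(M,N)$ is also written $L(\ve)$. Its
isomorphism class is unchanged when $\ve$ is multiplied by a nonzero scalar.
Moreover,
\begin{equation}\label{split}
L(\ve)\simeq M\oplus N\quad\Longleftrightarrow\quad\ve=0.
\end{equation}
Indeed, if $L(\ve)\simeq M\oplus N$, then $\Hom(M,L(\ve))\to\Hom(M,M)$ is onto
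by a dimension count, so $\ve$ splits.

\subsection{}
Now let $k=\bbc$, and let $\chi$ be the Euler characteristic with compact
support. Thus $\chi(\bbc^n)=1$, $\chi(\bbc^*)=0$ and $\chi(\bbp V)=\dim V$.
Varieties may be disconnected. For a constructible function $f$ on a variety
$Z$, with values in a $\mathbb{Q}$-vector space, put
$\int_Zf=\sum_c\chi(f^{-1}(c))\,c$. We use the Fubini theorem for this
integral.

\begin{Thm}[\cite{MacPherson,Joyce}]\label{Fubini}
Let $p:Z\to Z'$ be a morphism of complex varieties and $f$ a constructible
function on $Z$. Then $z'\mapsto\int_{p^{-1}(z')}f$ is constructible, and its
integral over $Z'$ equals $\int_Zf$.
\end{Thm}

In particular, bijective morphisms preserve integrals. Call a constructible
function $f$ on a finite-dimensional vector space $V$ \emph{conic} if
$f(tv)=f(v)$ for all $t\in\bbc^*$. It then induces a function on $\bbp V$, and
we define
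$$J_V(f)=\int_{\bbp V}\bigl(f-f(0)\bigr)=\int_{\bbp V}f-f(0)\dim V.$$

\begin{Lemma}\label{conic}
Let $f$ be a conic function on $V$.
\begin{enumerate}
\item $\int_Vf=f(0)$.
\item If $p:V'\to V$ is a linear surjection, then $J_{V'}(f\circ p)=J_V(f)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The fibres of $V\setminus\{0\}\to\bbp V$ are copies of $\bbc^*$ on which
$f$ is constant.

(2) The function $f\circ p-f(0)$ vanishes on $\bbp\Ker p$. The complement of
$\bbp\Ker p$ in $\bbp V'$ maps onto $\bbp V$, and the fibre over $[v]$ is the
affine space $p^{-1}(v)$. Apply Theorem \ref{Fubini}.
\end{proof}

\subsection{}
Let $\bbe_{\underline d}$ be the affine space of representations of dimension
vector $\underline d$. A function of isomorphism classes of modules is called
constructible if it is constructible on each $\bbe_{\underline d}$. A
\emph{family} of modules $(L_z)$ over a variety $Z$ consists of a vector
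bundle for each vertex and a bundle map for each arrow. Locally it is given
by a morphism $Z\to\bbe_{\underline d}$. So $z\mapsto h(L_z)$ is constructible
whenever $h$ is. For example, the variety $\Gr(L)$ of all submodules
$U\subseteq L$ carries the families $U$ and $L/U$.

The formulas of \cite{XX} contain integrals $\int_\lambda$ over isomorphism
classes. To define these, one cuts $\bbe_{\underline d}$ into finitely many
invariant locally closed pieces having geometric quotients \cite{Rosenlicht},
and integrates over the quotients. Suppose that $Z$ has a finite partition
into locally closed pieces, each carrying a family $(L_z)$. After refining
the partition, $z\mapsto[L_z]$ is a morphism from each piece to one of the
quotients. Theorem \ref{Fubini} then gives
\begin{equation}\label{dictionary}
\int_{z\in Z}h(L_z)=\int_\lambda\chi\bigl(\{z\in Z\mid L_z\in\lambda\}\bigr)\,h(\lambda).
\end{equation}
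Everything in this subsection applies equally to tuples of modules.

\section{Green's formula over finite fields}\label{greenfinite}

\subsection{}
In this subsection $k$ is arbitrary. Fix modules $M,N$ and put
$$\mg=\Gr(M)\times\Gr(N),\qquad r=\dim D(M,N).$$
For $u=(M',N')\in\mg$ we write $M''=M/M'$, $N''=N/N'$ and
$$E_u=\Ext^1(M'',N'')\oplus\Ext^1(M',N').$$
A graded subspace $U\subseteq N\oplus M$ has \emph{type} $u$ if $U\cap N=N'$
and the image of $U$ in $M$ is $M'$. Every submodule of $L(d)$ has a unique
type in $\mg$. The graded subspaces of type $u$ correspond bijectively to the
elements $\varphi\in C(M',N'')$, by
$$U_\varphi=\{(n,m)\in N\oplus M'\mid n+N'=\varphi(m)\}.$$
Define
$$W_u=\{(d,\varphi)\in D(M,N)\oplus C(M',N'')\mid
U_\varphi\text{ is a submodule of }L(d)\}.$$
For $d\in D(M,N)$, let $\bar d\in D(M',N'')$ be obtained by restricting to
$M'$ and projecting to $N''$.

\begin{Prop}\label{block}
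\begin{enumerate}
\item $W_u$ is the kernel of the linear surjection
$(d,\varphi)\mapsto\bar d+\partial\varphi$ onto $D(M',N'')$. In particular,
$\dim W_u=r+\lr{M',N''}$.
\item There is a linear surjection $\rho_u:W_u\to E_u$ such that, if
$\rho_u(d,\varphi)=(\ve'',\ve')$, then $L(d)/U_\varphi\simeq L(\ve'')$ and
$U_\varphi\simeq L(\ve')$.
\end{enumerate}
\end{Prop}

\begin{proof}
Choose a linear section $\varphi\mapsto\tilde\varphi$ of the surjection
$C(M,N)\to C(M',N'')$, and put $e=d+\partial\tilde\varphi$. For each arrow $a$,
$$\begin{pmatrix}1&\tilde\varphi_{t(a)}\\0&1\end{pmatrix}
\begin{pmatrix}N_a&e_a\\0&M_a\end{pmatrix}
=\begin{pmatrix}N_a&d_a\\0&M_a\end{pmatrix}
\begin{pmatrix}1&\tilde\varphi_{s(a)}\\0&1\end{pmatrix}.$$
This gives an isomorphism $L(e)\to L(d)$ which carries $N'\oplus M'$ onto
$U_\varphi$. Now $N'\oplus M'$ is a submodule of $L(e)$ exactly when $e$ maps
$M'$ into $N'$, that is, when $\bar e=\bar d+\partial\varphi$ is zero. Since
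$d\mapsto\bar d$ is onto, (1) follows.

If $\bar e=0$, then $e$ induces $e'\in D(M',N')$ and $e''\in D(M'',N'')$. The
submodule $N'\oplus M'$ of $L(e)$ is $L(e')$, and the quotient is $L(e'')$.
Set $\rho_u(d,\varphi)=(\pi(e''),\pi(e'))$. This map is linear. It is onto
already for $\varphi=0$, because the diagonal blocks $e',e''$ of a block
triangular matrix can be prescribed at will.
\end{proof}

Expanding $\lr{M,N}$ by bilinearity, we see that the integer
\begin{equation}\label{c1}
c(u)=\ext(M,N)+\lr{M',N''}-\dim E_u
\end{equation}
can also be written as
\begin{equation}\label{c2}
c(u)=\hom(M,N)-\hom(M'',N'')-\hom(M',N')-\lr{M'',N'}.
\end{equation}

\subsection{}\label{notation}
Greek letters will denote isomorphism classes, with representatives
$V_\alpha,V_\beta,\dots$. Let $\mv(V_\xi,V_\eta;L)$ be the set of submodules
$U\subseteq L$ with $L/U\in\xi$ and $U\in\eta$. Let
$\Ext^1(M,N)_\lambda=\{\ve\mid L(\ve)\in\lambda\}$. We take $M=V_{\xi'}$ and
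$N=V_{\eta'}$, and we denote the classes of $M'',M',N'',N'$ by
$\gamma,\delta,\alpha,\beta$ respectively. Then \eqref{c2} reads
$$c=\hom(\xi',\eta')-\hom(\gamma,\alpha)-\hom(\delta,\beta)-\lr{\gamma,\beta}.$$

The following consequence is not needed later, but it is the model for the
next section. Let $k$ have $q$ elements, and put
$g^\lambda_{\xi\eta}=|\mv(V_\xi,V_\eta;V_\lambda)|$ and
$h^{\xi\eta}_\lambda=|\Ext^1(V_\xi,V_\eta)_\lambda|$.

\begin{Cor}[Green \cite{Green}]
$\displaystyle\sum_\lambda h^{\xi'\eta'}_\lambda g^\lambda_{\xi\eta}
=\sum_{\alpha,\beta,\gamma,\delta}q^{c}\,
g^{\xi'}_{\gamma\delta}\,g^{\eta'}_{\alpha\beta}\,
h^{\gamma\alpha}_\xi h^{\delta\beta}_\eta.$
\end{Cor}

\begin{proof}
Count the pairs $(d,U)$ with $U\in\mv(V_\xi,V_\eta;L(d))$, first according to
$d$ and then according to the type $u$ of $U$. The fibres of $\pi$ have
$q^{r-\ext(M,N)}$ points, and those of $\rho_u$ have $q^{c(u)}$ times as many.
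\end{proof}

\section{Green's formula over the complex numbers}\label{complex}

\subsection{}
For the rest of the paper $k=\bbc$. Let $F(L'',L')$ be any constructible
function of a pair of isomorphism classes. Define
$$\widehat F(L)=\int_{U\in\Gr(L)}F(L/U,U),\qquad
F_u(\ve'',\ve')=F\bigl(L(\ve''),L(\ve')\bigr).$$
Thus $F_u$ is a conic function on $E_u$, and
$F_u(0)=F(M''\oplus N'',M'\oplus N')$.

Fix the dimension vectors of $M'$ and $N'$. As $u$ varies, the map of
Proposition \ref{block}(1) is a surjective map of vector bundles. Its kernels
$W_u$ therefore form a vector bundle $W$ over $\mg$, whose rank may vary from
one component to another. The modules $U_\varphi$ and $L(d)/U_\varphi$ are
families over $W$, so
$$f(u,d,\varphi)=F\bigl(L(d)/U_\varphi,U_\varphi\bigr)$$
is constructible on $W$. By Proposition \ref{block}(2),
\begin{equation}\label{fibreu}
f|_{W_u}=F_u\circ\rho_u.
\end{equation}
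In particular, $f$ is conic on each $W_u$ and induces a constructible
function on the projective bundle $\bbp W$.

Let $W(d)$ be the fibre of $W\to D(M,N)$ over $d$. The morphism
$W(d)\to\Gr(L(d))$, $(u,\varphi)\mapsto U_\varphi$, is bijective. Hence
\begin{equation}\label{fibred}
\int_{W(d)}f=\widehat F(L(d)).
\end{equation}
The fibre of $W(0)$ over $u$ is the vector space $\Hom(M',N'')$. So
\eqref{fibreu}, \eqref{fibred} and Lemma \ref{conic}(1) give the degenerate
form of Green's formula (compare \cite{DXX} and \cite[Theorem 4.11]{XX}):
\begin{equation}\label{degenerate}
\widehat F(M\oplus N)=\int_{u\in\mg}F_u(0).
\end{equation}

\subsection{}
Let $B\subseteq\bbp W$ be the closed subvariety defined by $d=0$. Its fibre
over $u$ is $\bbp\Hom(M',N'')$.

\begin{Prop}\label{main}
For every constructible function $F$,
$$\int_{[\ve]\in\bbp\Ext^1(M,N)}
\Bigl(\widehat F(L(\ve))-\widehat F(M\oplus N)\Bigr)+\int_Bf
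=\int_{u\in\mg}\Bigl(J_{E_u}(F_u)+\lr{M',N''}F_u(0)\Bigr).$$
\end{Prop}

\begin{proof}
Call the first integral $J$. We compute $\int_{\bbp W}f$ in two ways.

The morphism $\bbp W\setminus B\to\bbp D(M,N)$ given by $[d,\varphi]\mapsto[d]$
has fibre $W(d)$ over $[d]$. By \eqref{fibred}, and by Lemma \ref{conic}(2)
applied to $\pi$,
$$\int_{\bbp W}f=\int_Bf+\int_{[d]\in\bbp D(M,N)}\widehat F(L(d))
=\int_Bf+J+r\,\widehat F(M\oplus N).$$
The morphism $\bbp W\to\mg$ has fibre $\bbp W_u$ over $u$. By \eqref{fibreu},
and by Lemma \ref{conic}(2) applied to $\rho_u$,
$$\int_{\bbp W}f=\int_{u\in\mg}
\Bigl(J_{E_u}(F_u)+\bigl(r+\lr{M',N''}\bigr)F_u(0)\Bigr).$$
The terms containing $r$ cancel by \eqref{degenerate}.
\end{proof}

\subsection{}
It remains to restate this in terms of isomorphism classes. We keep the
notation of \S\ref{notation}, except that now
$g^\lambda_{\xi\eta}=\chi(\mv(V_\xi,V_\eta;V_\lambda))$. Let
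$\overline\mv(V_\xi,V_\eta;M\oplus N)$ consist of those submodules in
$\mv(V_\xi,V_\eta;M\oplus N)$ which are not of the form $M'\oplus N'$. These
are the $U_\varphi$ in that set with $\varphi\ne0$. The group $\bbc^*$ acts on
them by scaling $N$, and $t\,U_\varphi=U_{t\varphi}$. The orbit space
$\bbp\overline\mv(V_\xi,V_\eta;M\oplus N)$ is thus the constructible subset of
$B$ on which $(M\oplus N)/U_\varphi\in\xi$ and $U_\varphi\in\eta$.

\begin{Thm}[{\cite[Theorem 4.13]{XX}}]\label{projgreen}
For any finite quiver and any classes $\xi,\eta,\xi',\eta'$,
\begin{align*}
&\int_{\lambda\ne\xi'\oplus\eta'}
\chi\bigl(\bbp\Ext^1(V_{\xi'},V_{\eta'})_\lambda\bigr)\,g^\lambda_{\xi\eta}\\
&\quad=\int_{\substack{\alpha,\beta,\gamma,\delta\\
\alpha\oplus\gamma\ne\xi\text{ or }\beta\oplus\delta\ne\eta}}
\chi\Bigl(\bbp\bigl(\Ext^1(V_\gamma,V_\alpha)_\xi\times
\Ext^1(V_\delta,V_\beta)_\eta\bigr)\Bigr)\,
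g^{\xi'}_{\gamma\delta}\,g^{\eta'}_{\alpha\beta}\\
&\qquad+\int_{\substack{\alpha,\beta,\gamma,\delta\\
\alpha\oplus\gamma=\xi,\ \beta\oplus\delta=\eta}}
\bigl[\hom(\xi',\eta')-\hom(\gamma,\alpha)-\hom(\delta,\beta)
-\lr{\gamma,\beta}\bigr]\,g^{\xi'}_{\gamma\delta}\,g^{\eta'}_{\alpha\beta}\\
&\qquad-\chi\bigl(\bbp\overline\mv(V_\xi,V_\eta;V_{\xi'}\oplus V_{\eta'})\bigr).
\end{align*}
\end{Thm}

\begin{proof}
By \eqref{degenerate} and \eqref{c1}, Proposition \ref{main} can be written as
$$\int_{[\ve]\in\bbp\Ext^1(M,N)}\widehat F(L(\ve))
=\int_{u\in\mg}\Bigl(\int_{\bbp E_u}F_u+c(u)F_u(0)\Bigr)-\int_Bf.$$
Let $F$ be the characteristic function of the pair $(\xi,\eta)$. It is
constructible because orbits are locally closed. Then
$\widehat F(V_\lambda)=g^\lambda_{\xi\eta}$, and $\int_Bf$ is the Euler
characteristic in the last line of the theorem. By \eqref{dictionary} and
\eqref{split}, the left-hand sides of the two formulas agree.

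Apply \eqref{dictionary} also to $\mg$. The points $u$ with given classes
$\gamma,\delta,\alpha,\beta$ form a set of Euler characteristic
$g^{\xi'}_{\gamma\delta}g^{\eta'}_{\alpha\beta}$. For such $u$, the function
$F_u$ is the characteristic function of
$\Ext^1(V_\gamma,V_\alpha)_\xi\times\Ext^1(V_\delta,V_\beta)_\eta$. If
$\alpha\oplus\gamma=\xi$ and $\beta\oplus\delta=\eta$, this set is $\{0\}$ by
\eqref{split}, and the integrand is $c(u)$, given by \eqref{c2}. Otherwise
$F_u(0)=0$, and the integrand is the Euler characteristic of the
projectivization of this set.
\end{proof}

\begin{Rem}
In \cite{XX} the last term is printed behind an integral sign over
$\alpha,\beta,\gamma,\delta$, although it does not depend on these classes. It
arises there, as here, as the contribution of the split extension, and it has
to be counted once. For instance, let $Q$ be a single vertex, and let
$\xi,\eta,\xi',\eta'$ all be the class of $\bbc$. There are two quadruples
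$(\alpha,\beta,\gamma,\delta)$ to consider, $\bbp\overline\mv$ is a point, and
the formula reads $0=0+(1+0)-1$.
\end{Rem}

\section{Application to Caldero-Keller's formula}\label{application}

\subsection{}
Assume now that $Q$ has no oriented cycles. Let $A=\bbc Q$, and let $S_i$ be
the simple module at the vertex $i$. Write $x^v=\prod_ix_i^{v_i}$ and
$\tp P=P/\rad P$. Put
$$\omega(L'',L')=\prod_{i\in Q_0}x_i^{-\lr{L',S_i}-\lr{S_i,L''}},\qquad
X_L=\widehat\omega(L)=\int_{U\in\Gr(L)}\omega(L/U,U).$$
Then $X_L$ is the Caldero-Chapoton character \cite{CC} used in \cite{XX}. The
monomial $\omega$ depends only on the pair of dimension vectors, and it turns
sums of such pairs into products. For $I$ injective and $P$ projective,
\begin{equation}\label{socle}
\omega(I,0)=x^{-\udim\soc I},\qquad\omega(0,P)=x^{-\udim\tp P}.
\end{equation}

Take $F=\omega$ in Section \ref{complex}. Then $F_u$ is constant, with value
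$\omega_u=\omega(M'',M')\,\omega(N'',N')$. So \eqref{degenerate} says that
$X_{M\oplus N}=X_MX_N$. Also $J_{E_u}(F_u)=0$ and
$\int_Bf=\int_\mg\hom(M',N'')\,\omega_u$. Proposition \ref{main} becomes
\begin{equation}\label{half}
\ext(M,N)\,X_MX_N=\int_{[\ve]\in\bbp\Ext^1(M,N)}X_{L(\ve)}
+\int_{u\in\mg}\ext(M',N'')\,\omega_u.
\end{equation}

\subsection{}
Let $(-)^*$ be the linear dual. The Auslander-Reiten translations are the
functors $\tau=\Ext^1(-,A)^*$ and $\tau^-=\Ext^1(A^*,-)$. We use two standard
facts about them, valid because $A$ is hereditary
\cite[Chapters IV and VII]{ASS}. First, there are natural isomorphisms
\begin{equation}\label{AR}
\Hom(\tau^-N,M)\simeq\Ext^1(M,N)^*\simeq\Hom(N,\tau M).
\end{equation}
Second, $\tau$ kills projectives, $\tau^-$ kills injectives, and they restrict
to mutually inverse equivalences between the modules without projective
summands and the modules without injective summands.

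By \eqref{AR}, $\tau^-$ is left adjoint to $\tau$. So $\tau^-$ is right exact
and $\tau$ is left exact. Let $V$ have no projective summand. The counit
$\tau^-\tau V\to V$ is then an isomorphism, since the adjunction restricts to
the above equivalence. Hence \eqref{AR} gives
$\lr{S_i,\tau V}=\ext(V,S_i)-\hom(V,S_i)$, that is,
\begin{equation}\label{tau}
\omega(\tau V,V)=1.
\end{equation}

Write $M=M^\circ\oplus P_0$, where $P_0$ is projective and $M^\circ$ has no
projective summand. For $g:N\to\tau M$, write
$$\Coker g\simeq\tau V_g\oplus I_g,$$
where $I_g$ is injective and $V_g$ has no projective summand.

\begin{Thm}[{\cite[Theorem 5.4]{XX}}]\label{cluster}
\textup{(1)} For any modules $M$ and $N$,
\begin{align*}
\ext(M,N)\,X_MX_N&=\int_{[\ve]\in\bbp\Ext^1(M,N)}X_{L(\ve)}\\
&\quad+\int_{[g]\in\bbp\Hom(N,\tau M)}
X_{V_g\oplus P_0}\,X_{\Ker g}\,x^{\udim\soc I_g}.
\end{align*}
\textup{(2)} Let $M$ be any module, $P$ a projective module and
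$I=\Hom(P,A)^*$. Then
\begin{align*}
\hom(P,M)\,X_M\,x^{\udim\tp P}
&=\int_{[g]\in\bbp\Hom(M,I)}X_{\Ker g}\,x^{\udim\soc\Coker g}\\
&\quad+\int_{[g]\in\bbp\Hom(P,M)}X_{\Coker g}\,x^{\udim\tp\Ker g}.
\end{align*}
\end{Thm}

\begin{proof}
(1) Let $g^\flat:\tau^-N\to M$ be the map adjoint to $g$. It depends linearly
on $g$, and it is $\tau^-g$ followed by the counit
$\tau^-\tau M\simeq M^\circ\subseteq M$. Since $\tau^-$ is right exact,
$$\Coker g^\flat\simeq\tau^-(\Coker g)\oplus P_0\simeq V_g\oplus P_0.$$
Therefore
$$\udim\Img g^\flat=\udim M^\circ-\udim V_g,\qquad
\udim\Img g=\udim\tau M^\circ-\udim\tau V_g-\udim I_g.$$
By \eqref{tau} and \eqref{socle},
\begin{equation}\label{image}
\omega(\Img g,\Img g^\flat)=x^{\udim\soc I_g}.
\end{equation}

We integrate $\omega_u$ in two ways over the closed subvariety
$$T=\{([g],u)\in\bbp\Hom(N,\tau M)\times\mg\mid
N'\subseteq\Ker g,\ \Img g^\flat\subseteq M'\}.$$
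By naturality of \eqref{AR}, $g^\flat$ factors through $M'$ if and only if $g$
factors through the injection $\tau M'\to\tau M$. So the fibre of $T$ over $u$
is $\bbp\Hom(N'',\tau M')$, whose Euler characteristic is $\ext(M',N'')$. Thus
$\int_T\omega_u$ is the last term of \eqref{half}.

The fibre of $T$ over $[g]$ is $\Gr(\Coker g^\flat)\times\Gr(\Ker g)$. On it,
$$\omega_u=\omega(M/M',M'/\Img g^\flat)\;\omega(\Ker g/N',N')\;
\omega(\Img g,\Img g^\flat).$$
By \eqref{image}, the integral over this fibre is
$X_{V_g\oplus P_0}X_{\Ker g}\,x^{\udim\soc I_g}$. This proves (1).

(2) We have $\Hom(-,I)\simeq\Hom(P,-)^*$, and in particular
$\udim\soc I=\udim\tp P$. Since $\Hom(P,-)$ is exact, every submodule
$M'\subseteq M$ satisfies
$$\hom(P,M)=\hom(M/M',I)+\hom(P,M').$$
The first summand is the Euler characteristic of the set of
$[g]\in\bbp\Hom(M,I)$ with $M'\subseteq\Ker g$. The second is that of the set
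of $[g]\in\bbp\Hom(P,M)$ with $\Img g\subseteq M'$. Multiply by
$\omega(M/M',M')$, integrate over $\Gr(M)$, and interchange the integrals as in
(1). The result is
$$\hom(P,M)X_M=\int_{\bbp\Hom(M,I)}X_{\Ker g}\,\omega(\Img g,0)
+\int_{\bbp\Hom(P,M)}X_{\Coker g}\,\omega(0,\Img g).$$
As $A$ is hereditary, $\Coker g$ is injective in the first integral and
$\Ker g$ is projective in the second. By \eqref{socle}, the two monomials are
$x^{\udim\soc\Coker g-\udim\soc I}$ and $x^{\udim\tp\Ker g-\udim\tp P}$
respectively. Multiplying by $x^{\udim\tp P}$ gives (2).
\end{proof}

In \cite{XX} the four integrals are written over isomorphism classes. That
form follows from \eqref{dictionary}. Indeed, kernels and cokernels form
families on the locally closed sets where $g$ (and, in (1), $g^\flat$) has
constant rank at each vertex, and $I_g$ is constant on these sets by
\eqref{image}. For example, the last term of (1) becomes
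$$\int_{\gamma,\beta,\iota}
\chi\bigl(\bbp\Hom(N,\tau M)_{V_\beta[1]\oplus\tau V'_\gamma\oplus I_0}\bigr)\,
X_{V_\gamma}X_{V_\beta}\,x^{\udim\soc I_0}.$$
Here $V_\gamma=V'_\gamma\oplus P_0$, the module $I_0\in\iota$ is injective, and
the subscript selects the maps with kernel $V_\beta$ and cokernel
$\tau V'_\gamma\oplus I_0$.

\subsection{}
As a check, take the Kronecker quiver $1\rightrightarrows2$ with $M=S_1$ and
$N=S_2$, so that $\ext(M,N)=2$. Here
$$X_M=\frac{1+x_2^2}{x_1},\qquad X_N=\frac{1+x_1^2}{x_2},\qquad
X_{L(\ve)}=\frac{1+x_1^2+x_2^2}{x_1x_2}\quad(\ve\ne0).$$
The variety $\mg$ has four points. The number $\ext(M',N'')$ is nonzero only at
$u=(S_1,0)$, where it equals $2$ and $\omega_u=x_1x_2$. Correspondingly, $T$ is
a projective line. Each nonzero $g:S_2\to\tau S_1$ has $\Ker g=0$, $V_g=0$ and
$\soc I_g=S_1\oplus S_2$. Both \eqref{half} and Theorem \ref{cluster}(1) thus
read
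$$2\,\frac{(1+x_1^2)(1+x_2^2)}{x_1x_2}
=2\,\frac{1+x_1^2+x_2^2}{x_1x_2}+2x_1x_2.$$

\end{document}
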